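\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\g}{\mathfrak g}
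\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[Twisted induction and exceptional Shalika models]{Twisted parabolic induction of Gelfand pairs and Shalika models for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenbud, Gourevitch and Sayag conjectured that twisted parabolic induction preserves the Gelfand property. We disprove this over every finite field and every non-Archimedean local field. In the local case the multiplicities are unbounded, even if the inducing subgroup is reductive and is the whole stabilizer of the generic character. In the positive direction, we treat five analogues of the Shalika model for the groups $F_4$, $E_6$, $E_7$ and $E_8$. Over finite fields of large characteristic they are multiplicity-free. Over $p$-adic fields they have the Gelfand--Kazhdan property, which gives uniqueness for all unitary and all self-dual representations. The proof moves each admissible double coset into the open Bruhat cell along a Hamiltonian flow.
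\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Many of the functionals used in the theory of automorphic forms are equivariant under a reductive group and a unipotent group at once. Shalika, Bessel and Ginzburg--Rallis functionals are examples. Their uniqueness is what allows the corresponding periods to factor into local terms.

\begin{definition}
A triple $(G,H,\psi)$, with $\psi$ a character of a subgroup $H<G$, is a twisted Gelfand pair if $\dim\Hom_H(\pi,\psi)\le1$ for all $\pi\in\Irr(G)$.
\end{definition}

Let $G$ be a reductive group over a finite or non-Archimedean local field $F$, and let $P=LU$ be a parabolic subgroup. We call a character of $U$ generic if its orbit under the algebraic group $L$ is open. The following conjecture, recorded by Naor \cite[Conjecture 1]{Naor}, would reduce all such uniqueness problems to the Levi subgroup.

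\begin{conjecture}[Aizenbud--Gourevitch--Sayag]\label{con}
Suppose that $H_0<L$ and that the character $\psi$ of $H_0U$ is generic on $U$. Then the twisted Gelfand property passes from $(L,H_0,\psi|_{H_0})$ to $(G,H_0U,\psi)$.
\end{conjecture}

Naor's uneven Shalika models for $\GL_{n+m}$ support this prediction. We show that it is nevertheless false.

The case of most interest for the relative Langlands program \cite{BZSV} is that of Whittaker induction, in which $P$ and $\psi$ come from an even $\mathfrak{sl}_2$-triple. Our counterexamples are not of this kind. In that setting the conjecture predicts Shalika models for exceptional groups, and most of this paper is devoted to them. The matrix computations used for classical groups are not available there, and we replace them by a flow.

\subsection{Main results}

\subsubsection{\textsc{Counterexamples}}

\begin{introtheorem}\label{thm:counter}
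\begin{enumerate}[(i)]
\item Over every finite or non-Archimedean local field, Conjecture \ref{con} fails for $G=\GL_4$ and $L=\GL_3\times\GL_1$.
\item Let $F$ be non-Archimedean, $r\ge1$ and $G=\GL_{18r+1}(F)$. Let $P$ have blocks of sizes $1,2,1,2,\dots,2,1$. The stabilizer $H_0$ in $L$ of a generic character $\psi$ of $U$ is a torus, and $(L,H_0,\chi)$ is a twisted Gelfand pair for every character $\chi$. However, there are $\chi$ and $\pi\in\Irr(G)$ with
\[
\dim\Hom_{H_0U}(\pi,\chi\otimes\psi)\ge\binom{2r}{r}.
\]
\end{enumerate}
\end{introtheorem}

\subsubsection{\textsc{Shalika models for exceptional groups}}

Let $G$ be a split adjoint group and $(e,2h,f)$ an $\mathfrak{sl}_2$-triple with split centralizer $H_0$, as in one of the rows below. Let $\g=\bigoplus\g_i$ be the grading by the eigenvalues of $\ad h$, and let $P=LU$ have Lie algebra $\g_{\ge0}$.
\[
\begin{array}{c|c|c|c|c|c}
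 & G&\text{orbit of }f&[L,L]&H_0&\g_1\\ \hline
1&F_4&\widetilde A_2&B_3&G_2&\Oc\\
2&E_6&D_4&A_2\times A_2&\PGL_3&J_2\oplus F\\
3&E_7&D_4&A_5&\PGSp_6&J_4\oplus F\\
4&E_8&D_4&E_6&F_4&J_8\oplus F\\
5&E_7&(3A_1)''&E_6&F_4&J_8
\end{array}
\]
Here $\Oc$ is the split octonion algebra, and $J_d$ is the Jordan algebra of Hermitian $3\times3$ matrices over the split composition algebra of dimension $d$. Put $H=H_0U$. Using the Killing form and a non-trivial additive character $\psi_0$ of $F$, define
\[
\lambda(k\exp X)=\langle f,X\rangle\quad(k\in H_0,\ X\in\g_{>0}),\qquad\psi=\psi_0\circ\lambda .
\]
For the orbit $(2^n)$ of $\GL_{2n}$ this recipe gives the classical Shalika model. Write $m(\pi)=\dim\Hom_H(\pi,\psi)$.

\begin{introtheorem}\label{thm:main}
Let $(G,H,\psi)$ be one of these five models.
\begin{enumerate}[(i)]
\item If $F$ is finite, of characteristic larger than an absolute constant, then $(G,H,\psi)$ is a twisted Gelfand pair.
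\item If $F$ is a finite extension of $\mathbb Q_p$, for any $p$, then
\[
m(\pi)\,m(\widetilde\pi)\le1\qquad\text{for all }\pi\in\Irr(G).
\]
In particular, $m(\pi)\le1$ whenever $\pi$ is unitary or self-dual.
\end{enumerate}
\end{introtheorem}

We do not compute the constant in (i). Part (ii) covers the local components of discrete automorphic representations. It gives no bound on $m(\pi)$ when $m(\widetilde\pi)=0$. We also leave open whether Conjecture \ref{con} holds for all Whittaker inductions.

The proof attaches a covector $x\in\g$ to each admissible double coset $HgH$. The flow $(g,x)\mapsto(\exp(tx)g,x)$ commutes with $H\times H$ and with the relevant anti-involution. We prove that it always reaches the open Bruhat cell, where the question becomes one about $(L,H_0)$.

\subsection{Related work}

\subsubsection{\textsc{Shalika models}}
For $p$-adic $\GL_{2n}$, uniqueness is due to Jacquet and Rallis \cite{JR}, and for $\SO_{4n}$ to Jiang and Qin \cite{JQ}. Naor \cite{Naor} treated $\GL_{n+m}$ over finite and non-Archimedean fields by a direct study of double cosets. Finite general linear and unitary groups are studied in \cite{SW}. We know of no earlier proof of Theorem \ref{thm:main} for any of the five models, and of no earlier counterexample to Conjecture \ref{con}.

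\subsubsection{\textsc{Other Whittaker inductions}}
Uniqueness for the Ginzburg--Rallis model is proved in \cite{JSZ,JLX}. The other Whittaker inductions of the trilinear model of $\GL_2$, listed by Wan and Zhang \cite{WZ}, were recently treated by Ge \cite{Ge} and by Ge, Mukherjee and Zhai \cite{GMZ}. One of these is a model for $E_7$ with $H_0=\PGL_2$.

For orientation, consider the even orbits in exceptional types, other than the zero and principal ones, for which $L/H_0$ is spherical. The tables of nilpotent orbits give our five, the trilinear one, and those whose Levi pair is of type $(\SL_3,\SO_3)$ or $(\Spin_8,G_2)$. For the last two pairs $p$-adic multiplicity one fails. For $(\Spin_8,G_2)$ this is a recent result of Wang \cite{Wang}. We make no use of this list.

\subsubsection{\textsc{The method}}
Over Archimedean fields, the Casimir operator was used to discard small Bruhat cells by Shalika \cite{Sha} and by Jiang, Sun and Zhu \cite{JSZ}. Our flow is the Hamiltonian flow of its symbol. Flows of invariant polynomials on cotangent bundles were studied by Knop \cite{Knop}. The triples in rows 2--5 are magical in the sense of \cite{BCGGO}, and our anti-involution is built from the involution considered there.

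\subsection{Structure of this paper}
Section \ref{sec:pre} fixes notation and recalls the Gelfand--Kazhdan criterion. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}, and Theorem \ref{thm:main}, independently, in Section \ref{sec:main}. There we define the flow in Subsection \ref{sec:flow} and study the open cell in Subsection \ref{sec:open}. Subsection \ref{sec:red} reduces the theorem to a statement about the flow, which is proved in Subsection \ref{sec:escape}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{itemize}
\item Representations are smooth and complex, $\widetilde\pi$ is the contragredient, and $\times$ denotes normalized parabolic induction for general linear groups.
\item Lie algebras are denoted by gothic letters, $\z_\fl(f)$ is the centralizer of $f$ in $\fl$, and $E_\gamma$ is a root vector. Orthogonal complements refer to the Killing form.
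\item The group $H\times H$ acts on $G$ by $(h_1,h_2).g=h_1gh_2^{-1}$. The stabilizer of $g$ is $H_g$, and $\lambda_g:H_g\to\mathbb G_a$ is the homomorphism $\lambda(h_1)-\lambda(h_2)$.
\item The triple gives a homomorphism $\PGL_2\to G$. We regard $h$ also as a cocharacter, and let $w$ be the image of the standard Weyl element. It has order two and centralizes $H_0$.
\item An element of $\g_{\pm1}$ is generic if its $L$-orbit is Zariski open.
\end{itemize}

\subsection{The five gradings}\label{sec:facts}
We take all the data to be defined over $\mathbb Q$, and reduce them modulo large primes. We use the following standard facts on Jordan algebras and the associated gradings; see \cite{Jac,BCGGO}.

The group $H_0$ is the stabilizer in $L$ of $e$, and also of $f$. Put $\s=\fl\cap\h_0^\perp=[\g_1,f]$, so that $\h^\perp=\s\oplus\g_{>0}$.

In rows 2--5 write $J=J_d$. The $J$-component of $e$ is the unit, and $H_0=\operatorname{Aut}(J)^\circ$. The center of $L$ acts by independent scalars on the summands of $\g_1$, and $[L,L]$ preserves the cubic norm $N$ of $J$. An element of $\g_{\pm1}$ is generic when its Jordan component has non-zero norm and its other component, if there is one, is non-zero. For $a\in J$, let $R_a\in\fl$ act on $J$ as multiplication by $a$, and as zero on the other summand. These elements and the center span $\s$. The non-zero eigenvalues of $\ad R_a$ on $\fl$ are of the form $(a_i-a_j)/2$, where $a_i$ are the eigenvalues of $a$. The non-trivial $\mathfrak{sl}_2$-summands of $\g$ have dimensions among $3,7,11$. Hence $\Ad(w)=-1$ on $\s$.

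In row 1, $L=\mathbb G_m\cdot\Spin_7$ acts on $\Oc$ by similitudes, $e=1$, and generic means anisotropic. The map $X\mapsto X\cdot1$ is an isomorphism $\s\to\Oc$, whose inverse we denote by $a\mapsto R_a$. The non-trivial $\mathfrak{sl}_2$-summands are one of dimension $3$ and seven of dimension $5$. Hence $\Ad(w)R_a=-R_{\bar a}$.

\subsection{The Gelfand--Kazhdan criterion}
Let $\tau$ be an algebraic anti-involution of $G$ with $\tau(H)=H$ and $\lambda\circ\tau=\lambda$.

\begin{definition}
An element $g\in G(F)$ is admissible if $\psi_0\circ\lambda_g$ is trivial on $H_g(F)$. It is $\psi$-$\tau$-invariant if $\tau(g)=h_1gh_2^{-1}$ for some $h_1,h_2\in H(F)$ with $\psi(h_1)=\psi(h_2)$.
\end{definition}

\begin{theorem}[{\cite{GK}, \cite[\S6]{BZ}; see also \cite[\S2.2]{Naor}}]\label{thm:GK}
Suppose that all admissible elements are $\psi$-$\tau$-invariant. If $F$ is finite, then $\Ind_H^G\psi$ is multiplicity-free. If $F$ is $p$-adic, then $\tau$ fixes every distribution on $G$ that is $(H,\psi)$-equivariant on both sides, and
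\[
\dim\Hom_H(\pi,\psi)\cdot\dim\Hom_H(\widetilde\pi,\psi^{-1})\le1\qquad(\pi\in\Irr(G)).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\subsection{A counterexample in $\GL_4$}
Let $H$ consist of the upper triangular matrices $g$ with diagonal of the form $(z,z,t,t)$. Let $\delta$ be the modulus character of the parabolic subgroup of type $(2,2)$, taken to be trivial if $F$ is finite. Put
\[
\psi(g)=\delta^{1/2}(g)\,\psi_0(g_{12}/z+g_{34}/t).
\]
For $P=LU$ of type $(3,1)$ we have $H=H_0U$ with $H_0=H\cap L$. The character $\psi|_U$ is non-trivial, hence generic.

The projection $L\to\GL_3$ maps $H_0$ isomorphically onto
\[
H_{1,2}=\left\{\begin{bmatrix}z&u&*\\&z&*\\&&t\end{bmatrix}\right\}.
\]
By the main theorem of \cite{Naor} for $(n,m)=(1,2)$, the group $H_{1,2}$ with any character $\chi(z,t)\psi_0(u/z)$ gives a twisted Gelfand pair in $\GL_3$. A character of the factor $\GL_1$ of $L$ only changes $\chi$. Thus $(L,H_0,\psi|_{H_0})$ is a twisted Gelfand pair.

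Let $\sigma_1$ be the Steinberg representation of $\GL_2(F)$, and $\sigma_2$ an irreducible cuspidal representation with trivial central character. Then $\pi=\sigma_1\times\sigma_2\cong\sigma_2\times\sigma_1$ is irreducible. By Frobenius reciprocity, its normalized Jacquet module maps onto $(\sigma_1\otimes\sigma_2)\oplus(\sigma_2\otimes\sigma_1)$. The Whittaker functionals on the two summands give two independent elements of $\Hom_H(\pi,\psi)$. This proves (i).

\subsection{Unbounded multiplicities}
Put $k=6r$. Take a basis $v_1,\dots,v_{2k+1},u_1,\dots,u_k$, and let the blocks of $P$ be
\[
\{v_1\},\ \{v_2,u_1\},\ \{v_3\},\ \{v_4,u_2\},\ \dots,\ \{v_{2k+1}\}.
\]
Let $\psi$ be $\psi_0$ applied to the sum of the entries in positions $(v_i,v_{i+1})$. Its stabilizer $H_0$ consists of the diagonal matrices that act by one scalar on all the $v_i$. Its orbit has dimension $4k=\dim U/[U,U]$, so $\psi$ is generic.

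The group $H_0$ contains a standard $\GL_1$ in each factor $\GL_2$ of $L$. Since $\dim\Hom_{\GL_1}(\sigma,\chi)\le1$ for all $\sigma\in\Irr(\GL_2)$ and all $\chi$ \cite{JL,Wal}, the triple $(L,H_0,\chi)$ is always a twisted Gelfand pair.

Let $U_{\max}$ be the upper unitriangular group for the order $u_1,\dots,u_k,v_1,\dots,v_{2k+1}$. The same formula defines a character $\psi$ of $U_{\max}$.

\begin{lemma}\label{lem:exchange}
For every smooth $\pi$, the $H_0$-module $\pi_{U,\psi}$ maps onto a twist of $\pi_{U_{\max},\psi}$ by a character.
\end{lemma}

\begin{proof}
We use the exchange of roots of Ginzburg, Rallis and Soudry \cite{GRS}. For a non-decreasing sequence $p=(p_1,\dots,p_k)$ in $\{1,\dots,2k\}$, let $U_p$ be the unipotent group whose off-diagonal entries lie in the positions
\[
(v_i,v_j),\ (u_i,u_j)\quad(i<j),\qquad(v_i,u_j)\quad(i<p_j),\qquad(u_j,v_i)\quad(i>p_j).
\]
These positions form a partial order in which $v_{i+1}$ covers $v_i$. So $U_p$ is a group and $\psi$ is a character of it. We have $U_{(2,4,\dots,2k)}=U$ and $U_{(1,\dots,1)}\subset U_{\max}$. It suffices to compare two such sequences $p,p'$ which differ only in that $p'_j=p_j-1$.

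Put $i=p_j$ and $C=U_p\cap U_{p'}$. Then $U_p=C\rtimes X$ and $U_{p'}=C\rtimes Y$, where $X$ and $Y$ are the root groups at $(v_{i-1},u_j)$ and $(u_j,v_i)$. Their commutator is the root group at $(v_{i-1},v_i)$, on which $\psi$ is non-trivial. By the Stone--von Neumann theorem, $\pi_{C,\psi}\cong C_c^\infty(F)\otimes V$. Here $X$ acts on the first factor by translations, $Y$ by characters, and $H_0$ by dilations tensored with an action on $V$. Integration and evaluation at $0$ identify $\pi_{U_p,\psi}$ and $\pi_{U_{p'},\psi}$ with twists of $V$.
\end{proof}

\begin{lemma}\label{lem:ps}
Some $\sigma\in\Irr(\GL_k)$ has $\binom{2r}r$ independent embeddings in one principal series representation.
\end{lemma}

\begin{proof}
Let $\nu=|\cdot|$. Let $a\subset1\times\nu$ be the one-dimensional subrepresentation, and $s\subset\nu\times1$ the twisted Steinberg representation. The products $a\times1$ and $1\times s$ are irreducible, as the segments are unlinked \cite{Zel}. So is $a\times s$, which is a twist of a product of unitary representations \cite{Ber}. Hence $a,s,1$ commute with one another under $\times$.

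Both $a\times1$ and $1\times s$ embed in $1\times\nu\times1$. Only the second is generic, so their sum is direct. Therefore $(1\times\nu\times1)^{\times2r}$ contains a direct sum of $\binom{2r}r$ copies of $(a\times1)^{\times r}\times(1\times s)^{\times r}$. Take for $\sigma$ an irreducible subrepresentation of the latter.
\end{proof}

Let $\rho$ be an irreducible cuspidal representation of $\GL_{2k+1}(F)$. Then $\pi=\sigma\times\rho$ is irreducible \cite{Zel}, and its Jacquet module maps onto a twist of $\sigma\otimes\rho$. Lemma \ref{lem:ps} gives $\binom{2r}r$ independent functionals on $\sigma$ that transform by one character of the Borel subgroup. Tensor them with the Whittaker functional of $\rho$. We obtain independent functionals on $\pi_{U_{\max},\psi}$ that transform by one character of $H_0$. Lemma \ref{lem:exchange} now gives (ii). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

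We return to the five exceptional models, and put
\[
\tau(g)=h(-1)\,g^{-1}\,h(-1).
\]
Its differential, also denoted by $\tau$, is $(-1)^{i+1}$ on $\g_i$. Thus $\tau$ preserves $H$, $\lambda$, $f$ and $w$.

\begin{prop}[Geometric statement]\label{prop:geom}
For $F$ as in Theorem \ref{thm:main}, all admissible elements of $G(F)$ are $\psi$-$\tau$-invariant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:geom}]
Conjugation by $h(-1)$ preserves $H$ and inverts $\psi$. So $m(\pi)$ does not change if $\psi$ is replaced by $\psi^{-1}$, and Theorem \ref{thm:GK} gives (i) and the inequality in (ii). If $\pi$ is unitary, then $\widetilde\pi$ is its complex conjugate, so $m(\widetilde\pi)=m(\pi)$.
\end{proof}

From now on we work over $\C$ unless another field is named. A $p$-adic field is embedded in $\C$ as an abstract field.

\subsection{The flow}\label{sec:flow}
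The affine space $f+\h^\perp$ is stable under $H$ and $\tau$. Put
\[
A_g=(f+\h^\perp)\cap\Ad(g)(f+\h^\perp),\qquad\cG=\{(g,x)\mid x\in A_g\}.
\]
The space $A_g$ is non-empty exactly when $\langle f,\cdot\rangle$ and $\langle\Ad(g)f,\cdot\rangle$ agree on $\h\cap\Ad(g)\h$, that is, when $\lambda_g=0$. Define three operations on $\cG$:
\begin{align*}
(h_1,h_2).(g,x)&=(h_1gh_2^{-1},\ \Ad(h_1)x),\\
\tau(g,x)&=(\tau(g),\ \tau(\Ad(g^{-1})x)),\\
\Phi_t(g,x)&=(\exp(tx)g,\ x).
\end{align*}
The flow $\Phi_t$ commutes with $H\times H$. It commutes with $\tau$ because $\exp(tx)g=g\exp(t\Ad(g^{-1})x)$.

\subsection{The open cell}\label{sec:open}
The open cell is $PwP=ULwU$. For $l\in L$ we have
\[
A_{lw}=\{f+\zeta-\Ad(l)e\mid\zeta\in\s\cap\Ad(l)\s\}.
\]
We denote such a point of $\cG$ by $[l,\zeta]$. Put $l^*=wl^{-1}w$ and $\zeta^*=-\Ad(w)\zeta$. Then
\begin{equation}\label{eq:tau}
\tau[l,\zeta]=[\,l^*,(\Ad(l^{-1})\zeta)^*\,].
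\end{equation}
An element of $H\times H$ that takes one such point to another lies in $H_0\times H_0$, and is determined by its first coordinate. In this way the stabilizer of $[l,\zeta]$ becomes the stabilizer $Z\subset H_0$ of the pair $(\Ad(l)e,\zeta)$. Write $j$ for the component of $\Ad(l)e$ in $J$, or in $\Oc$.

\begin{lemma}\label{lem:open}
The points $[l,\zeta]$ and $\tau[l,\zeta]$ lie in the same $H\times H$-orbit.
\end{lemma}

\begin{proof}
\emph{Rows 2--5.} Choose a polynomial $a$ in $j$ with $\exp a=j$. No two eigenvalues of $a$ differ by a non-zero element of $2\pi i\mathbb Z$. Adding a central element to $R_a$, we get $R\in\s$ with $\Ad(\exp R)e=\Ad(l)e$. Acting by $H_0$ on the right, we may assume $l=\exp R$. Then $l^*=l$.

Both $\zeta$ and $\Ad(l^{-1})\zeta$ lie in $\s$, so they are fixed by $*$. Hence $\Ad(l^{-1})\zeta=\Ad(l)\zeta$, that is, $\exp(2\ad R)\zeta=\zeta$. By the choice of $a$, this forces
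\begin{equation}\label{eq:comm}
[R_a,\zeta]=0 .
\end{equation}
Now \eqref{eq:tau} shows that $\tau$ fixes $[l,\zeta]$.

\emph{Row 1.} Regard $\zeta$ as a covector at $j\in L/H_0\subset\Oc$. It is conormal to the $G_2$-orbit of $j$. The orbit of a non-scalar octonion consists of all non-scalar octonions with the same trace and norm. So both $j$ and the covector lie in $\C+\C v$ for some imaginary octonion $v$, possibly zero, and we may choose $v$ so that $Z$ is its stabilizer. The fixed space of $Z$ in $\Oc$ is $\C+\C v$. Hence $\zeta=R_{a'}$ with $a'\in\C+\C v$.

The skew operator $R_v$ preserves $\C+\C v$ and sends $1$ to $v$. Thus $R_vv=v^2$ for anisotropic $v$, and by continuity for all imaginary $v$. Choose $a\in\C+\C v$ with $\exp a=j$. Then $\exp(R_a)\cdot1=j$, and we may assume $l=\exp R_a$. By \eqref{eq:tau}, $\tau$ replaces $a,a'$ by $\bar a,\bar a'$. So does an element of $G_2$ that sends $v$ to $-v$.
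\end{proof}

\begin{lemma}\label{lem:stab}
The group $Z$ is connected. If $[l,\zeta]$ is defined over a $p$-adic field $F$, then $\tau[l,\zeta]$ lies in its $H(F)\times H(F)$-orbit.
\end{lemma}

\begin{proof}
Call a group \emph{good} if it is connected and its reductive quotient is semisimple and simply connected. By Kneser's theorem \cite{Kne}, a good group over $F$ has trivial $H^1$. By Lemma \ref{lem:open}, the elements taking $[l,\zeta]$ to $\tau[l,\zeta]$ form a coset $\mathcal T\subset H_0$ of $Z$. We need a rational point on $\mathcal T$.

In row 1, $Z$ is $G_2$, $\SL_3$, or an extension of $\SL_2$ by a unipotent group. All are good.

In row 2, $J$ is the algebra of $3\times3$ matrices. The preimage of $Z$ in $\GL_3$ is the unit group of the centralizer of two matrices. It is connected and has trivial $H^1$. So the preimage of $\mathcal T$ has a rational point.

In rows 3--5, let $\widehat Z$ be the preimage of $Z$ in $\Sp_6$ or $F_4$. By \eqref{eq:comm}, it is conjugate to the stabilizer of two traceless elements $a,a'\in J$ with $[R_a,R_{a'}]=0$. This condition says that $a'$ is orthogonal to $\h_0a$.

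Suppose that one of $a,a'$ is not nilpotent. It then has a simple eigenvalue. The corresponding primitive idempotent is fixed by $\widehat Z$, and its multiplication operator commutes with $R_a$ and $R_{a'}$. The stabilizer of this idempotent is $\SL_2\times\Spin_5$ or $\Spin_9$. Up to vectors fixed by that group, $a$ and $a'$ lie in its vector representation, where commuting means being proportional. So $\widehat Z$ is the stabilizer of one vector, and is good.

Suppose that both are nilpotent. We may assume $a\ne0$, since $\Sp_6$ and $F_4$ are good. If $a^2=0$, put $(b,b')=(a,a')$. If $a^2\ne0$, then the orbit of $a$ has codimension two among traceless elements, so $a'\in\C a+\C a^2$, and we put $(b,b')=(a^2,a)$. In both cases $\widehat Z$ is the stabilizer of $(b,b')$, and $b$ is a highest weight vector.

The parabolic subgroup fixing $\C b$ grades the traceless elements, with pieces of dimensions $1,d,d,d,1$. The space $(\h_0b)^\perp$ is the sum of $\C b$, the next piece $C$, and a semisimple line in the middle piece. As $b'$ is nilpotent, we may take $b'\in C$. A Levi factor of the stabilizer of $b$ is $\SL_2\times\SL_2$ acting on $C=\C^2\otimes\C^2$, or $\Spin_7$ acting on spinors. Hence $\widehat Z$ is connected, and its reductive quotient is as follows.
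\[
\begin{array}{c|ccc}
 &b'=0&b'\text{ anisotropic}&b'\ne0\text{ isotropic}\\ \hline
d=4&\SL_2\times\SL_2&\SL_2&\mathbb G_m\\
d=8&\Spin_7&G_2&\SL_3
\end{array}
\]
Only the entry $\mathbb G_m$ is not good. In that case, in the standard representation of $\Sp_6$, we have $b=v_1\wedge v_2$ and $b'=v_1\wedge v_3$, where $v_1,v_2,v_3$ span a Lagrangian. The torus acts on these vectors by $t,t^{-1},t^{-1}$. The Lagrangian is the common kernel of the traceless parts of $j$ and $\zeta$, so it is defined over $F$. The determinant on it is a non-trivial rational character of $\widehat Z$, and so the torus is split.

Thus $H^1(F,\widehat Z)$ is always trivial, which settles rows 4 and 5. In row 3, the preimage of $Z$ in $\GSp_6$ is an extension of $\mathbb G_m$ by $\widehat Z$. So the preimage of $\mathcal T$ in $\GSp_6$ has a rational point.
\end{proof}

\subsection{Reduction of Proposition \ref{prop:geom} to a statement about the flow}\label{sec:red}

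\begin{prop}\label{prop:flow}
For every $(g,x)\in\cG$, the curve $\exp(tx)g$ meets $PwP$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:geom} assuming Proposition \ref{prop:flow}]
First, the condition on $\psi$ is automatic. Suppose that $\lambda_g=0$ and $\tau(g)=h_1gh_2^{-1}$. Applying $\tau$ gives
\[
(\tau(h_2)^{-1}h_1,\ \tau(h_1)^{-1}h_2)\in H_g .
\]
Hence $2\lambda(h_1)=2\lambda(h_2)$. It remains to show that an admissible $g$ satisfies $\lambda_g=0$ and $\tau(g)\in H(F)gH(F)$.

Let $F$ be $p$-adic. A non-zero algebraic homomorphism to $\mathbb G_a$ is onto on $F$-points, so $\lambda_g=0$. Choose $x\in A_g(F)$. By Proposition \ref{prop:flow}, some polynomial vanishing outside $PwP$ gives a non-zero power series on $\exp(tx)g$. So $\Phi_t(g,x)$ lies over the open cell for some small $t\in F$. By Lemma \ref{lem:stab}, an element of $H(F)\times H(F)$ takes $\Phi_t(g,x)$ to $\tau\Phi_t(g,x)$. Since the flow commutes with both operations, the same element takes $g$ to $\tau(g)$.

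For finite fields, we first claim that each $g\in G(\C)$ has one of the following properties:
\begin{enumerate}[(a)]
\item $\lambda_g=0$, $\tau(g)\in HgH$, and $H_g$ is connected;
\item $\lambda_g$ maps $H_g^\circ$ onto $\mathbb G_a$ with connected kernel.
\end{enumerate}
If $\lambda_g\ne0$, then (b) holds because the characteristic is zero. Otherwise, a Levi factor of $H_g$ fixes a point $x$ of the affine space $A_g$. So $H_g$ is the product of its unipotent radical and the stabilizer of $(g,x)$. Move $(g,x)$ to the open cell by the flow. Lemmas \ref{lem:open} and \ref{lem:stab} then give (a).

Properties (a) and (b) are constructible on a model of $G$ over a localization of $\mathbb Z$. Hence the same alternative holds over $\overline{\mathbb F}_p$ for all large $p$. Now let $g\in G(F)$, with $F$ finite of such characteristic, and apply Lang's theorem. In case (b), $\lambda_g$ maps $H_g(F)$ onto $F$, so $g$ is not admissible. In case (a), $\tau(g)\in H(F)gH(F)$.
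\end{proof}

\subsection{Proof of Proposition \ref{prop:flow}}\label{sec:escape}

\subsubsection{\textsc{Constraints on a counterexample}}
Suppose that the curve misses the open cell. After moving $g$ along it, we may assume that it stays in $PgP$ for small $t$. With $P'=gPg^{-1}$, this reads
\begin{equation}\label{eq:trap}
\exp(tx)\in PP'\qquad\text{for small }t .
\end{equation}
Choose a maximal torus in $P\cap P'$. It contains conjugates of our cocharacter that define $P$ and $P'$, and we now call them $h$ and $h'$. Since $P$ and $P'$ are not opposite, $h'\ne-h$.

Let $\g=\bigoplus\g_{i,j}$ be the grading by $(h,h')$, and put $\fl=\g_{0,*}$ and $\fl'=\g_{*,0}$. Let $f$ and $f'$ now denote the components of $x$ in $\g_{-1,*}$ and $\g_{*,-1}$. Put $f_0=x_{-1,0}$ and $f_0'=x_{0,-1}$.

\begin{lemma}\label{lem:constraints}
The following hold.
\begin{enumerate}[(C1)]
\item $x\in\bigoplus_{i,j\ge-1}\g_{i,j}$, and $f,f'$ are generic.
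\item $x$ is orthogonal to $\z_\fl(f)$ and to $\z_{\fl'}(f')$.
\item $x_{-1,-1}=0$. Thus $f\in\p'$ and $f'\in\p$.
\item $[f_0,f_0']=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(C1) and (C2) restate $x\in A_g$. They do not depend on the choice of torus, because the affine space in the definition of $A_g$ is stable under $U$. Differentiating \eqref{eq:trap} gives $x\in\p+\p'$, which is (C3). Then $x-f\in\p$ and $f\in\p'$, so the curve
\[
\exp(-t(x-f))\exp(tx)\exp(-tf)=\exp\bigl(-\tfrac{t^2}2[x-f,f]+O(t^3)\bigr)
\]
lies in the submanifold $PP'$. Hence $[x-f,f]\in\p+\p'$. Its component in $\g_{-1,-1}$ is $[f_0',f_0]$.
\end{proof}

These conditions are symmetric in $h$ and $h'$, and we may conjugate $x$ by $P\cap P'$. We show that they contradict \eqref{eq:trap} in each row.

Rows 2 and 3 reduce to row 4. Indeed, the inclusions $\mathfrak e_6\subset\mathfrak e_7\subset\mathfrak e_8$ preserve triples of type $D_4$, and hence (C1). They preserve (C2), which says that the $\fl$-component of $x$ lies in $[\g_{1,*},f]$, and similarly for $f'$. They also preserve \eqref{eq:trap} and the condition $h'\ne-h$.

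Below, Lie brackets are identified with the natural equivariant maps up to non-zero constants.

\subsubsection{\textsc{The group $F_4$}}
Take the roots to be $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Then $h=2e_1$ and $h'=2s$ for a short root $s\ne-e_1$. The quadratic form on $\g_{-1,*}$ pairs roots with sum $-e_1$. As $f$ is anisotropic, (C3) shows that two such roots both have non-negative $h'$-degree. This excludes $(s,e_1)>0$. It also excludes $(s,e_1)=0$, where the two degrees are $1$ and $-1$. So we may take $s=\frac12(-1,1,1,1)$.

The derived algebra of $\g_{0,0}$ is $\mathfrak{sl}(B)$ with $\dim B=3$, and
\[
\g_{-1,0}\cong\g_{0,1}\cong\g_{1,-1}\cong B,\qquad\g_{-1,1}\cong\g_{0,2}\cong\g_{0,-1}\cong B^*,\qquad\g_{-1,2}\cong\g_{2,-1}\cong\C.
\]
Write $f=v+\varphi+c$ and $f'=\varphi'+v'+c'$ accordingly. Genericity gives $\varphi(v)\ne0$ and $\varphi'(v')\ne0$, while (C4) gives $\varphi'(v)=0$.

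Put $\kappa=v\wedge v'\in B^*$ and $\delta=v\otimes\kappa\in\mathfrak{sl}(B)$. Then $\delta$ commutes with $f'$, so $\langle x,\delta\rangle=0$. On the other hand, $[\delta,f]$ is a non-zero multiple of $\kappa\in\g_{-1,1}$. So there is a non-zero multiple $X\in\g_{0,1}$ of $v'$ with $[\delta+X,f]\in\g_{-1,2}$. Since $[\g_{0,2},v]=\g_{-1,2}$, there is $X_2\in\g_{0,2}$ with $\delta+X+X_2\in\z_\fl(f)$. Now (C2) gives $\varphi'(X)=0$, a contradiction.

\subsubsection{\textsc{The group $E_8$}}
Identify roots with coroots. Then $h=2\theta+\eta$, where $\theta$ and $\eta$ are the unique roots of $h$-degrees $5$ and $4$, and $(\theta,\eta)=1$. A root of degree $0$, $2$ or $3$ has inner products $(0,0)$, $(1,0)$ or $(1,1)$ with $\theta,\eta$, respectively. The one-dimensional summand of $\g_{1,*}$ belongs to the root $\alpha=\theta-\eta$.

Write in the same way $-h'=2\theta'+\eta'$ and $\alpha'=\theta'-\eta'$. By (C1), $f$ has a non-zero component along $E_{-\alpha}$, and $f'$ has one along $E_{\alpha'}$.

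\begin{lemma}\label{lem:E8}
We have $\theta'=\theta$.
\end{lemma}

\begin{proof}
The nilpotent element $f\in\p'$ satisfies
\[
[f,E_{-\theta'}]=0,\qquad[f,E_{-\eta'}]\in\C E_{-\theta'} .
\]
The kernel of $\ad f$ lies in $h$-degrees $0,-1,-3,-5$. In degree $-1$ it is spanned by $f$, which is not a root vector. In degree $0$ it meets the image of $\ad f$ trivially. Hence $h(\theta')\in\{0,3,5\}$, and either $h(\eta')\in\{0,3,5\}$ or $h(\eta')=h(\theta')-1>0$. Moreover $h(\alpha')\ge0$ by (C3). If $\theta'\ne\theta$, this leaves
\[
(h(\theta'),h(\eta'))\in\{(3,0),\ (3,2),\ (0,0),\ (3,3)\}.
\]

\emph{Case $(3,0)$.} Here $-h'(\theta)=2$. But by symmetry $-h'(\theta)\in\{0,3,5\}$.

\emph{Case $(3,2)$.} The four roots span a system of type $D_4$, and we may take
\[
\theta=e_1+e_2,\quad\eta=e_1+e_4,\quad\theta'=e_1+e_3,\quad\eta'=e_1-e_4 .
\]
Use the decomposition $\mathfrak e_8=\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus\bigoplus_{i=1}^3 8_i\otimes8_i$. The roots $e_2-e_1$, $-e_3-e_4$, $e_3-e_4$ give the diagonal entries of the Jordan algebra in $\g_{-1,*}$. Their $h'$-degrees are $3,1,-3$. The off-diagonal entries have the average weights, of degrees $2,0,-1$.

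By (C3), the entries $(3,3)$ and $(2,3)$ of $f$ vanish. Since $N(f)\ne0$, the entry $(1,3)$ is anisotropic. This entry is $f_0$, and its weight is $\frac12(-1,1,1,-1)$. By symmetry, $f_0'$ is anisotropic of weight $\frac12(1,-1,-1,-1)$. The bracket of these two weight spaces is the triality product, that is, octonion multiplication. So $[f_0,f_0']\ne0$, contrary to (C4).

In the remaining two cases $h(\alpha')=0$, so $E_{-\alpha'}\in\g_{0,1}$ and $\langle x,E_{-\alpha'}\rangle\ne0$. This vector commutes with $[\fl',\fl']$, and hence with $f_0$. Thus $[E_{-\alpha'},f]\in\g_{-1,\ge2}$. Since $x$ is orthogonal to $\g_{0,\ge2}$, condition (C2) implies
\begin{equation}\label{eq:obstruction}
[E_{-\alpha'},f]\notin[\g_{0,\ge2},f].
\end{equation}

\emph{Case $(0,0)$.} Here $h'$ is a cocharacter of $[L,L]$, and it contracts $f$ to $f_0$. It preserves $N$ and the coordinate along $E_{-\alpha}$, so $f_0$ is generic. Hence $[\g_{0,j},f_0]=\g_{-1,j}$ for all $j$. It follows that $[\g_{0,\ge2},f]=\g_{-1,\ge2}$, contrary to \eqref{eq:obstruction}.

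\emph{Case $(3,3)$.} The four roots span a system of type $A_4$. We may take $\theta,\eta,\theta',\eta'$ to be $e_i-e_5$ for $i=1,2,3,4$. Then $h=(2,1,0,0,-3)$ and $h'=(0,0,-2,-1,3)$. With $\dim A=\dim B=5$, we have
\[
\mathfrak e_8=\mathfrak{sl}(A)\oplus\mathfrak{sl}(B)\oplus(A\otimes\Lambda^2B)\oplus(\Lambda^2A\otimes B^*)\oplus(\Lambda^2A^*\otimes B)\oplus(A^*\otimes\Lambda^2B^*).
\]
This gives the following table, in which the subscripts are weights of $\mathfrak{sl}(A)$.
\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
\g_{-1,j}&\C E_{-\alpha}\oplus(\Lambda^2B^*)_{-e_2}&B_{-e_2-e_4}&B_{-e_2-e_3}&B^*_{e_1+e_5}\\
\g_{0,j}&&\C E_{-\alpha'}\oplus(\Lambda^2B^*)_{-e_4}&(\Lambda^2B^*)_{-e_3}&B_{-e_3-e_4}
\end{array}
\]
Write $f=E_{-\alpha}+\omega+v_1+v_2+\varphi$ according to the first row. For $X\in\Lambda^2B^*\subset\g_{0,j}$ with $j=1,2$, the bracket $[X,f]$ has component $X\wedge\omega\in\Lambda^4B^*=B$ in degree $j$, and component $\iota_{v_{3-j}}X$ in degree $3$. For $u\in B=\g_{0,3}$ we have $[u,f]=\iota_u\omega$. The norm $N(f)$ is a combination, with non-zero coefficients, of $\omega\wedge\omega\wedge\varphi$ and $\omega(v_1,v_2)$. In particular $\omega\ne0$.

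Suppose that $\omega$ has rank $4$. Then $X\mapsto X\wedge\omega$ is onto, so $[\g_{0,\ge2},f]$ has codimension at most one in $\g_{-1,\ge2}$. The differential $dN_f$ is non-zero on $\g_{-1,3}$, and it vanishes on $[[\fl,\fl],f]$. Hence $[\g_{0,\ge2},f]$ is the kernel of $dN_f$ in $\g_{-1,\ge2}$, and it contains $[E_{-\alpha'},f]$. This contradicts \eqref{eq:obstruction}.

So $\omega$ has rank $2$ and $\omega(v_1,v_2)\ne0$. By symmetry, $f'=E_{\alpha'}+\omega'+v_1'+v_2'+\varphi'$, where $\omega'\in\Lambda^2B$ has rank $2$, $v_i'\in B^*$, and $\omega'(v_1',v_2')\ne0$. Let $K=\ker\omega\subset B$, of dimension $3$, and let $K^\perp\subset B^*$ be its annihilator.

The equation $X\wedge\omega=0$ means that $X\in K^\perp\wedge B^*$. For such $X$, the contractions $\iota_{v_1}X$ span $B^*$ modulo $K^\perp$. The contractions $\iota_u\omega$ span $K^\perp$. Hence $\g_{-1,3}\subset[\g_{0,\ge2},f]$, and (C2) gives
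\begin{equation}\label{eq:test}
Y\in\fl,\quad[Y,f]\in\g_{-1,3}\quad\Longrightarrow\quad\langle x,Y\rangle=0 .
\end{equation}
The symmetric statement holds for $f'$. Applying \eqref{eq:test} to $K^\perp\wedge B^*\subset\g_{0,1}$, we get $\omega'\in\Lambda^2K$.

Choose a non-zero $u\in K$ killed by $v_1'$ and $v_2'$. It lies outside the plane of $\omega'$, since $\omega'(v_1',v_2')\ne0$. Choose $\kappa\in K^\perp$ with $\kappa(v_1)=1$ and $\kappa(v_2)=0$, and put $\delta=u\otimes\kappa\in\mathfrak{sl}(B)$. Then $\delta$ kills $\omega,v_2,\omega',v_1',v_2'$, and sends $v_1$ to $u$. The symmetric form of \eqref{eq:test} gives $\langle x,\delta\rangle=0$.

Finally, take $X\in\Lambda^2B^*\subset\g_{0,1}$ with $[X,\omega]=-u$. Then \eqref{eq:test} applies to $\delta+X$, so $\langle\omega',X\rangle=0$. But $X|_K$ is a non-zero form with radical $\C u$, so it does not vanish on the plane of $\omega'$. This contradiction finishes the last case.
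\end{proof}

\subsubsection{\textsc{The group $E_7$, and the end of the proof}}
It remains to treat row 5, and row 4 with $\theta'=\theta$. We do both at once.

In row 4, the centralizer of $\theta$ is $\mathfrak e_7\oplus\C\theta$. The projections of $h$ and $h'$ to $\mathfrak e_7$ are gradings as in row 5, and they are not opposite. By (C1), the only components of $x$ outside this centralizer are those along $E_{-\alpha}$ and $E_{\alpha'}$. We keep the letters $h,h',f,f'$ for the projections to $\mathfrak e_7$. Conditions (C1)--(C4) hold for them in $\mathfrak e_7$.

The Peirce decomposition grades $\mathfrak e_7$ by a root system of type $C_3$. The spaces $\g_{\pm2\eps_i}$ have dimension $1$, and the spaces $\g_{\pm\eps_i\pm\eps_j}$ have dimension $8$. In the coordinates $\eps_i$ we have $h=\frac12(1,1,1)$. The four relative positions of $P$ and $P'$ are represented by $h'=\frac12(\pm1,\pm1,\pm1)$, according to the number of plus signs.

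Regard $f$ as a Hermitian matrix with entries in $\g_{-\eps_i-\eps_j}$. If $h'$ had two plus signs, then (C3) would give $f$ a zero $2\times2$ block, and $N(f)=0$. So we may take $h'=\frac12(1,-1,-1)$.

\emph{A normal form.} The first row of $f$ is $(0,o,o_2)$, and $f_0=(o,o_2)$. Since $N(f)\ne0$, the Hermitian $2\times2$ matrix $\bar f_0^{\,t}f_0$ is non-zero. It is an isotropic vector for the group $\Spin_{10}\subset L\cap L'$, so we may move it to the first diagonal entry. Then $o$ is anisotropic and $o_2=0$. Conjugating by $\exp\g_{0,1}$, we clear the entries $(2,2)$ and $(2,3)$. Thus
\[
f=o+\gamma,\qquad o\in\g_{-\eps_1-\eps_2},\quad\gamma\in\g_{-2\eps_3}.
\]
Write $f_0'=o_1+o'$ with $o_1\in\g_{\eps_2-\eps_1}$ and $o'\in\g_{\eps_3-\eps_1}$. Any $X\in\g_{\eps_1-\eps_2}$ with $[X,o]=0$ commutes with $f$, so it is orthogonal to $o_1$ by (C2). Therefore $o_1$ is a multiple of $[o,E_{2\eps_2}]$. As $o$ is anisotropic, $[o,[o,E_{2\eps_2}]]\ne0$. So (C4) forces $o_1=0$.

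Since $f'$ is generic, $o'$ is now anisotropic. Conjugating by $\exp\g_{1,0}$, which does not change $f$, we get
\[
f'=o'+\gamma',\qquad\gamma'\in\g_{2\eps_2}.
\]

\emph{A degeneration.} Put $\mu=\frac12(3,-1,1)$. The elements $o,\gamma,o',\gamma'$ have $\mu$-weight $-1$. In $\p\cap\p'$, the space $\g_{\eps_2-\eps_3}$ has weight $-1$, and all other weights are non-negative. In row 4, the roots $-\alpha$ and $\alpha'$ restrict to $\eps_1+\eps_2+\eps_3$ and $\eps_1-\eps_2-\eps_3$, of weight $3/2$. Hence
\[
y=\lim_{s\to+\infty}e^{-s}\Ad(\exp(-s\mu))x=f+f'+\delta,\qquad\delta\in\g_{\eps_2-\eps_3}.
\]
By \eqref{eq:trap}, $\exp(ty)$ lies in the closure of $PP'$. So for no $t$ is the conjugate of $P'$ by $\exp(ty)$ opposite to $P$. The two centralizers in (C2) are $\mu$-stable, so $y$ also satisfies (C2).

The stabilizer of $o$ and $o'$ in $\Spin_8$ is a group $G_2$. We claim that it fixes $\delta$. For $Y\in\g_{\eps_3-\eps_2}$ there is a unique $X\in\g_{\eps_1-\eps_3}$ with $[X,o]=-[Y,\gamma]$. Then $Y+X$ commutes with $f$, and (C2) gives $\langle\delta,Y\rangle=-\langle o',X\rangle$. The right side is a $G_2$-invariant function of $Y$, which proves the claim. Hence
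\[
y\in\mathfrak e_7^{\,G_2}=\mathfrak{sp}_6 .
\]

\emph{A computation in $\mathfrak{sp}_6$.} Let $V$ be the standard representation, with basis $v_{\pm i}$ of weights $\pm\eps_i$. The parabolic subgroups $P$ and $P'$ correspond to the Lagrangians
\[
W=\operatorname{span}(v_1,v_2,v_3),\qquad W'=\operatorname{span}(v_1,v_{-2},v_{-3}).
\]
By (C2), the $\fl$-component of $y$ is $[Y,f]$ for some $Y$ of $h$-degree $1$, which we may take to be $G_2$-invariant. Conjugation by $\exp(-Y)$ preserves $W$ and makes $y$ block anti-diagonal. Hence $y^2W\subset W$. In the same way, $y^2W'\subset W'$.

The operator $y^2$ lowers $\mu$-weights by $2$. So it kills $v_2,v_{-3},v_{-1}$, whose weights are negative. It maps $v_3\in W$ and $v_{-2}\in W'$ into $\C v_{-1}$, which meets neither $W$ nor $W'$. So it kills these too. Finally, it is nilpotent and preserves $W\cap W'=\C v_1$, so it kills $v_1$. Thus $y^2=0$.

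As $f$ and $f'$ are generic, $y$ induces isomorphisms $W\to V/W$ and $W'\to V/W'$. Therefore $W$ and $W'$ are both complementary to $\ker y=\operatorname{im}y$. When $t\to\infty$, the space $\exp(ty)W'$ tends to $\operatorname{im}y$. So it is complementary to $W$ for large $t$, and the two parabolic subgroups become opposite in $\mathfrak e_7$. In row 4 they are then opposite in $\mathfrak e_8$ as well, because $\theta'=\theta$.

This contradiction proves Proposition \ref{prop:flow}, and with it Theorem \ref{thm:main}. \qed

\end{document}
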